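\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

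\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ass}{Assumption}
\renewcommand\theass{(\Roman{ass})}

\begin{document}

\title[Pinning and stability of bound states with $\PT$-symmetry]{Pinning and stability of nonlinear bound states in the periodic Gross--Pitaevskii equation with $\PT$-symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Small bound states of the one-dimensional Gross--Pitaevskii equation with a $\PT$-symmetric periodic potential bifurcate from band edges, but no order of the envelope expansion determines their position or their stability. We prove an asymptotic formula for the exponentially small translational eigenvalue. If the Stokes constant in this formula is nonzero, then exactly two single-hump states bifurcate, and one of them is nonlinearly unstable. We prove that the constant is nonzero for generic coefficients, at every simple edge. For the standard $\PT$-symmetric optical lattice, with any depth and any gain--loss strength below the phase transition, we prove that the constant is positive at the lowest edge and that the on-site state is spectrally stable.
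\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the Gross--Pitaevskii (GP) equation
\begin{equation}\label{GP}
\ri\partial_t\psi=-\partial_x^2\psi+V(x)\psi+\sigma(x)|\psi|^2\psi,\qquad x\in\R,
\end{equation}
and its bound states $\psi=e^{-\ri\omega t}u(x)$, where $\omega\in\R$ and $u\in H^1(\R)$ solves
\begin{equation}\label{sGP}
Lu+\sigma|u|^2u=\omega u,\qquad L:=-\partial_x^2+V.
\end{equation}

\begin{ass}\label{A1}
The functions $V,\sigma\in L^\infty(\R)$ are $2\pi$-periodic and $\PT$-symmetric, that is, $\overline{V(-x)}=V(x)$ and $\overline{\sigma(-x)}=\sigma(x)$.
\end{ass}

The main example is
\begin{equation}\label{lattice}
V(x)=-\nu_+e^{\ri x}-\nu_-e^{-\ri x},\qquad \sigma=-1.
\end{equation}
Up to scaling and an additive constant, this is the lattice $V_0[\sin^2x+\ri W_0\sin 2x]$ of $\PT$-symmetric optics \cite{MMEC,NGY,NY}. The range $V_0>0$, $|W_0|<1/2$ below the phase transition corresponds to $\nu_\pm>0$.

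Let $\Delta(\omega)$ be the Floquet discriminant of $L$, which is real for real $\omega$. A real simple zero $\omega_*$ of $\Delta-2\rho$, where $\rho\in\{1,-1\}$, is called a \emph{simple edge}. It is an algebraically simple eigenvalue of $L$ under the condition $p(x+2\pi)=\rho p(x)$. We choose the eigenfunction $p$ to be $\PT$-symmetric. With $\av{\cdot}$ denoting the mean over a period, simplicity gives $\av{p^2}\neq0$. The relation $\Delta(\lambda(k))=2\rho\cos2\pi k$ defines an even analytic band function near $k=0$, and we define the real numbers $\beta\ne0$ and $\Gamma$ by
\[
\lambda(k)=\omega_*+\beta k^2+O(k^4),\qquad \Gamma:=\av{\sigma|p|^2p^2}/\av{p^2}.
\]

\begin{ass}\label{A2}
The point $\omega_*$ is a simple edge and $\beta\Gamma<0$.
\end{ass}

We normalize $p$ by $\Gamma=-2\beta$ and parameterize the frequency by the exact decay rate $\eps>0$:
\[
\omega=\lambda(\ri\eps)=\omega_*-\beta\eps^2+O(\eps^4).
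\]
The envelope equation is then $A''-A+2A^3=0$, and the formal approximation of a bound state is
\begin{equation}\label{ansatz}
\varphi_s(x):=\eps A(\eps(x-s))\,p(x),\qquad A:=\sech .
\end{equation}
Dohnal and Pelinovsky \cite{DP} justified \eqref{ansatz} for $s=0$. The formal expansion, however, can be continued to all orders for every $s\in\R$. It does not tell which positions occur, or whether a displaced state returns to its position.

The second question concerns the spectrum in $L^2(\R,\C^2)$ of the linearization
\[
\cH(u):=\begin{pmatrix}L-\omega+2\sigma|u|^2&\sigma u^2\\-\bar\sigma\bar u^2&-(\bar L-\omega+2\bar\sigma|u|^2)\end{pmatrix},\qquad \bar L:=-\partial_x^2+\bar V .
\]
An eigenvalue $\Omega$ corresponds to the time dependence $e^{-\ri\Omega t}$, and $u$ is \emph{spectrally stable} if $\spec\cH(u)\subset\R$. Our results are the following three theorems.

\begin{theorem}\label{T1}
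Assume \ref{A1} and \ref{A2}, and let $\Theta\in\R$ be the Stokes constant defined in \eqref{Theta}. There are $\delta,C>0$ such that the following holds for all small $\eps>0$.
\begin{itemize}
\item[(i)] For $s\in\{0,\pi\}$ there is a bound state $u_s$ with $\|u_s-\varphi_s\|_{L^\infty}\le C\eps^2$. Counted with algebraic multiplicity, the spectrum of $\cH(u_s)$ in the disc $|\Omega|\le\delta\eps^2$ consists of the eigenvalues $0,0,\pm\Omega_s$, where $\Omega_s^2$ is real and
\begin{equation}\label{main}
\Omega_s^2=\frac1\eps\,e^{-\pi/(2\eps)}\left(\Theta\cos s+O(\eps^{1/2})\right).
\end{equation}
\item[(ii)] Let $\Theta\neq0$. If a bound state $u$ satisfies $\|u-e^{\ri\theta}\varphi_s\|_{L^\infty}\le\delta\eps$ for some $\theta,s\in\R$, then, up to a phase factor and a shift in $2\pi\Z$, it equals exactly one of $u_0$ and $u_\pi$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T2}
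\begin{itemize}
\item[(i)] For the lattice \eqref{lattice} with $\nu_\pm\ge0$ and $\nu_++\nu_->0$, the bottom $\omega_*$ of the spectrum satisfies \ref{A2}, and $\Theta>0$.
\item[(ii)] Near any $(V,\sigma,\omega_*)$ satisfying \ref{A1} and \ref{A2}, the constant $\Theta$ is a real-analytic function of the $\PT$-symmetric pair $(V,\sigma)\in L^\infty\times L^\infty$, and it is nonzero on an open dense set. The same holds within the class of real even potentials $V$ when $\sigma$ is fixed, real and of one sign.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T3}
Assume \ref{A1}, \ref{A2} and $V,\sigma\in H^1_{\rm loc}(\R)$. Let $s\in\{0,\pi\}$ and let $\eps>0$ be small.
\begin{itemize}
\item[(i)] If $\Theta\cos s<0$, then $u_s$ is orbitally unstable in $H^1(\R)$ under \eqref{GP}.
\item[(ii)] If $\Theta\cos s>0$, the coefficients are real and $\omega_*=\min\spec L$, then $u_s$ is orbitally stable in $H^1(\R)$.
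\item[(iii)] For the lattice \eqref{lattice} with $\nu_\pm>0$ and $\omega_*=\min\spec L$, the on-site state $u_0$ is spectrally stable and the off-site state $u_\pi$ is orbitally unstable.
\end{itemize}
\end{theorem}

\begin{remark}
Pelinovsky, Sukhorukov and Kivshar \cite{PSK} predicted the two families, and the instability of one of them, for real potentials. Formulas of the form \eqref{main} were derived by formal exponential asymptotics by Hwang, Akylas and Yang \cite{HAY} for real potentials and by Nixon and Yang \cite[(7.4)]{NY} for $\PT$-symmetric ones. There the constant is computed numerically. The stability in Theorem \ref{T3}(iii) is also asserted in \cite{NY}. On the rigorous side, states centered at points of symmetry were constructed in \cite{DP,IW}, and Jenkinson and Weinstein \cite{JW} proved an exponentially small upper bound on the pinning barrier of the discrete NLS equation. We know of no earlier proof of the count or of \eqref{main} for \eqref{sGP}, nor of a stability theorem for its bound states with a complex periodic potential.
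\end{remark}

\begin{remark}
Factoring a hyperbolic secant out of the Fourier transform, and the resulting Volterra equation for $F$ in \eqref{limit}, come from the formal works \cite{YA,HAY,NY}. Those works match across a pole at the wavenumber $k=1$, while rigorous splitting results such as \cite{Gel,GGSZ} match near a complex singularity. We avoid matching. We solve the equation and its adjoint linearization only for $|k|\le2/3$, and obtain $\Theta$ by pairing the two solutions. Positivity was used to show that a Stokes constant is nonzero for the H\'enon map in \cite{GS}.
\end{remark}

\begin{remark}
The admissible size of $\eps$ depends on the coefficients. We do not claim nonlinear stability for complex $V$. We also do not claim stability at higher edges, where oscillatory instabilities are expected \cite{PSK}.
\end{remark}

Section \ref{S2} introduces the Bloch representation and defines $\Theta$. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}, respectively. Constants $C$ do not depend on $\eps$.

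\section{The Bloch representation and the limit problem}\label{S2}

\subsection{Vector formulation}
Write $g^\flat(x):=g(-x)$. Treating $u$ and $v=\bar u$ as independent, we rewrite \eqref{sGP} for $\bu=(u,v)$ as
\begin{equation}\label{sys}
(\LL-\omega)\bu+N(\bu)=0,\qquad \LL:=-\partial_x^2+\diag(V,V^\flat),\quad N(\bu):=(\sigma u^2v,\sigma^\flat uv^2).
\end{equation}
Let $N(\cdot,\cdot,\cdot)$ be the symmetric trilinear form of $N$, and let $D(\mathbf a,\mathbf b)$ be the $2\times2$ matrix $3N(\mathbf a,\mathbf b,\cdot)$. Then
\[
\cH=JS(\bu),\qquad S(\bu):=\LL-\omega+D(\bu,\bu),\qquad J:=\diag(1,-1).
\]
System \eqref{sys} is invariant under $e^{\ri\theta J}$ and under the reflection $R(u,v):=(v^\flat,u^\flat)$. Dot products and transposes are bilinear. We put
\[
\bp:=(p,p^\flat),\qquad \bq:=J\bp,\qquad\text{so that}\quad R\bp=\bp,\quad R\bq=-\bq .
\]

For small $\kappa$ with $\re\kappa>0$, the Floquet solutions of $L$ at the energy $\lambda(\ri\kappa)$ are $e^{\mp\kappa x}p_\pm(x)$ with $p_\pm=p+O(\kappa)$. By the Hellmann--Feynman formula their Wronskian is $-\ri\lambda'(\ri\kappa)\av{p_+p_-}$. Hence $(L-\lambda(\ri\kappa))^{-1}$ has the kernel
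\begin{equation}\label{Green}
\frac{e^{-\kappa|x-x'|}}{2\beta\kappa\av{p^2}}\left(p(x)p(x')+O(\kappa)\right).
\end{equation}
This formula holds at any simple edge.

Let $Y$ be the space of $\mathbf a\in L^\infty(\R,\C^2)$ with $\mathbf a(x+2\pi)=\rho\,\mathbf a(x)$, and let $\LL(k):=e^{-\ri kx}\LL e^{\ri kx}$ act in $Y$. By Floquet theory, $\omega_*$ is an eigenvalue of $\LL(k)$ only for $k\in\Z$. Let $\Pi$ be the corresponding spectral projection at $k=0$; its range is spanned by $\bp$ and $\bq$. The quotient $(k^2+\eps^2)/(\lambda(k)-\lambda(\ri\eps))$ is analytic near the origin. Therefore
\[
G_\eps(k):=-\tfrac12(k^2+\eps^2)(\LL(k)-\omega)^{-1},\qquad k\in\I:=[-\tfrac23,\tfrac23],
\]
is a family of compact operators on $Y$ which is analytic in $(k,\eps^2)$ near $\I\times\{0\}$. It satisfies $RG_\eps(k)R=G_\eps(-k)$ and $G_0(0)=\Pi/\Gamma$. Put $B:=G_0(0)D(\bp,\bp)$ and $B^\dagger:=G_0(0)D(\bp,\bp)^T$. The definition of $\Gamma$ gives
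\begin{equation}\label{B}
G_0(0)N(\bp)=\bp,\qquad B\bp=B^\dagger\bp=3\bp,\qquad B\bq=B^\dagger\bq=\bq .
\end{equation}
Both $B$ and $B^\dagger$ have rank two, so each has norm $3$ in a suitable equivalent norm on $Y$. We use these norms in the contraction estimates.

\subsection{The convolution measure}
Let $m(k):=\frac12\sech(\pi k/(2\eps))$. Then $\eps A(\eps y)=\int m(k)e^{\ri ky}\dd k$, and the envelope equation reads $m*m*m=\frac12(k^2+\eps^2)m$. Thus
\[
\frac{2\,m(k_1)m(k_2)m(k_3)}{(k^2+\eps^2)\,m(k)}\dd k_1\dd k_2
\]
is a probability measure on the plane $k_1+k_2+k_3=k$. We denote its expectation by $\E_k^\eps$. Let $d:=|k_1|+|k_2|+|k_3|-|k|$, and let $\E_k^0$ be the uniform average over the triangle $d=0$. By symmetry, $\E^\eps_kk_1=\E_k^0k_1=k/3$.

\begin{lemma}
For every measurable function $g$ on this plane,
\begin{equation}\label{P}
\|\E_k^\eps g-\E_k^0g\|\le\frac{C\eps}{\eps+|k|}\,\sup e^{-d/\eps}\|g\|.
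\end{equation}
\end{lemma}

\begin{proof}
By scaling and reflection we may take $\eps=1$ and $k\ge0$. Since $m(k)=e^{-\pi|k|/2}(1+e^{-\pi|k|})^{-1}$, the density is at most $C(1+k^2)^{-1}e^{-\pi d/2}$. This suffices for $k\le1$. For $k\ge1$ the density on the triangle is $2k^{-2}(1+O(k^{-2}+e^{-\pi\min k_j}))$, which differs from the uniform density by $O(1/k)$ in $L^1$. Outside, $d$ is comparable to the distance from the triangle, so $e^d$ times the density has integral $O(1/k)$.
\end{proof}

For a $Y$-valued function $h$ supported in $[-2,2]$ and for $s\in\C$ with $|\im s|<1$, define
\[
[h]_s(x):=\int m(k)h(k,x)e^{\ri k(x-s)}\dd k,\qquad \|\phi\|_\eps:=\|\phi\|_{L^\infty(\R)}+\eps^{1/2}\|\phi\|_{L^2(\R)}.
\]
Plancherel's identity for the Bloch transform, applied on unit intervals in $k$, gives $\|[h]_s\|_{L^2}^2\le C\int m^2\|h\|^2\dd k$. In particular, for $\alpha\geq0$,
\begin{equation}\label{size}
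\|h(k)\|\le(\eps+|k|)^\alpha\quad\Longrightarrow\quad\|[h]_s\|_\eps\le C\eps^{1+\alpha}.
\end{equation}

Functions in $C(\I,Y)$ are always extended by zero. We call $h$ \emph{symmetric} if $Rh(-k)=h(k)$, and \emph{antisymmetric} if $Rh(-k)=-h(k)$. Put $N[f]:=N(f(k_1),f(k_2),f(k_3))$. Then $N([f]_s)=[\frac12(k^2+\eps^2)\E_k^\eps N[f]]_s$. Substituting $[f]_s$ into \eqref{sys} and keeping only $k\in\I$ gives the \emph{truncated problem}
\begin{equation}\label{trunc}
f(k)=G_\eps(k)\,\E_k^\eps N[f],\qquad k\in\I.
\end{equation}
For $\eps\ge0$, its linearization and the adjoint counterpart are
\begin{align*}
\cA_fh(k)&:=G_\eps(k)\,\E_k^\eps\big[D(f(k_2),f(k_3))h(k_1)\big],\\
\cA_f^\dagger h(k)&:=G_\eps(k)\,\E_k^\eps\big[D(f(k_2),f(k_3))^Th(k_1)\big].
\end{align*}

\subsection{The limit problem}
The vector $G_0'(0)N(\bp)$ is odd under $R$. By \eqref{B}, the operator $1-B/3$ is invertible on $R$-odd vectors. Let $\bp_1$ be the $R$-odd solution of
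\begin{equation}\label{p1}
\bp_1=G_0'(0)N(\bp)+\tfrac13B\bp_1 .
\end{equation}

\begin{lemma}\label{Llimit}
Let $\eps=0$. There are unique $F,H\in C(\I,Y)$ with $F=\bp+k\bp_1+O(k^2)$ and $H=k\bp+O(k^2)$ such that
\begin{equation}\label{limit}
F(k)=G_0(k)\,\E_k^0N[F],\qquad H=\cA_F^\dagger H .
\end{equation}
The function $F$ is symmetric, $H$ is antisymmetric, and their values are $\PT$-symmetric.
\end{lemma}

\begin{proof}
Under $\E_k^0$, the variable $t=k_1/k$ has the density $2(1-t)$ on $[0,1]$. Suppose that $f=\bp+O(k)$. In the supremum norm with the weight $|k|^\alpha e^{\Lambda|k|}$, the operators $\cA_f$ and $\cA_f^\dagger$ then have norm at most
\begin{equation}\label{Volt}
\sup_{k}\,(3+C|k|)\int_0^12(1-t)t^\alpha e^{-\Lambda(1-t)|k|}\dd t\le\frac{6}{(\alpha+1)(\alpha+2)}+\frac{C}{\Lambda}.
\end{equation}
This is less than $1$ for $\alpha\in\{3/2,2\}$ and large $\Lambda$.

Write $F=\bp+k\bp_1+g$ and take $\alpha=3/2$. By \eqref{B} and \eqref{p1}, the residual at $g=0$ is $O(k^2)$, so its norm is $O(\Lambda^{-1/2})$. Since $\sum|k_j|=|k|$ on the triangle, the terms quadratic and cubic in $g$ are multilinear maps bounded uniformly in $\Lambda$. For large $\Lambda$ we therefore have a contraction in a small ball whose radius is independent of $\Lambda$. Every $g=O(k^2)$ lies in this ball for large $\Lambda$, which gives uniqueness. At the fixed point the nonlinear terms are $O(|k|^3)$, so \eqref{Volt} with $\alpha=2$ gives $g=O(k^2)$.

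Next, $\cA_F^\dagger(k\bp)=k\bp+O(k^2)$ by \eqref{B}, and \eqref{Volt} with $\alpha=2$ yields $H$. The symmetries follow from uniqueness.
\end{proof}

We can now define
\begin{equation}\label{Theta}
\Theta:=-\frac{4\pi\beta}{\av{p^2}}\,\vartheta,\qquad
\vartheta:=\frac12\int_{2/3}^1k^2\,\big\langle e^{\ri x}H(1-k)\cdot\E_k^0N[F]\big\rangle\dd k .
\end{equation}
These numbers are real, because the mean of a $\PT$-symmetric function is real.

\section{Exponential estimates; proof of Theorem \ref{T1}}\label{S3}

We look for solutions of \eqref{sys} in the form $[f]_s+\phi$. The steps are as follows.
\begin{enumerate}
\item Solve the truncated problem for $f$ near $F$. The position $s$ remains free.
\item Construct two solutions $h_1,h_2$ of the adjoint truncated problem.
\item Find an exponentially small $\phi$ which solves \eqref{sys} modulo two directions.
\item Compute the two remaining equations by pairing with $[h_1]_s$ and $[h_2]_s$.
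\item Express the small eigenvalues through the $s$-derivative of these equations.
\end{enumerate}

\subsection{A uniform linear estimate}
For $h\in C(\I,Y)$ let
\[
\|h\|_*:=\sup_{k\in\I}\,(\eps+|k|)^{-3/2}\|h(k)\|,\qquad \eta(h):=\eps^{-3/2}\,\Pi\big(h(\eps)-Rh(-\eps)\big).
\]

\begin{lemma}\label{Llin}
Suppose that $f\in C(\I,Y)$ and $\|f(k)-\bp\|\le C_0(\eps+|k|)$. Let $\cA$ be $\cA_f$ or $\cA_f^\dagger$. Then for small $\eps$,
\[
\|h\|_*\le C\big(\|h-\cA h\|_*+\|\eta(h)\|\big),
\]
where $C$ and the bound on $\eps$ depend on $f$ only through $C_0$.
\end{lemma}

\begin{proof}
We treat $\cA_f$; for $\cA_f^\dagger$ replace $B$ by $B^\dagger$. We use the equivalent norm $\|\cdot\|_w$ with the weight $w(k)=(\eps+|k|)^{3/2}e^{\Lambda|k|}$. We have
\[
\|G_\eps(k)D(f(k_2),f(k_3))-B\|\le C(\eps+|k|+d).
\]
If $\Lambda\eps\le1/2$, then $(1+d)e^{-d/\eps}w(k_1)\le Cw(k)$, with $C$ independent of $\Lambda$. For $|k|\ge M\eps$ we also have $\eps+t|k|\le(t+M^{-1})(\eps+|k|)$. Hence \eqref{P} and the computation in \eqref{Volt} give
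\[
\|\cA h(k)\|\le\Big(\frac{24}{35}+\frac C\Lambda+\frac CM+C\eps\Big)w(k)\|h\|_w,\qquad |k|\ge M\eps .
\]
Fix $\Lambda$ and $M$ so that the bracket is less than $9/10$ for small $\eps$.

If the lemma fails, there are sequences $\eps\to0$, $f$ and $h$ with $\|h\|_w=1$ and $\|h-\cA h\|_w+\|\eta(h)\|\to0$. By the last estimate, the supremum defining $\|h\|_w$ is attained in $|k|\le M\eps$. The functions $\tilde h(K):=\eps^{-3/2}h(\eps K)$ are bounded by $C(1+|K|)^{3/2}$. They satisfy $\tilde h=BT\tilde h+o(1)$ locally uniformly, where $T\tilde h(K):=\E_K^1\tilde h(K_1)$. The kernel of $T$ is smooth and decays exponentially in $K_1$, and $B$ has finite rank. So a subsequence converges locally uniformly to a nonzero solution of $\tilde h=BT\tilde h$.

By \eqref{B}, the limit is $h_+\bp+h_-\bq$ with $h_+=3Th_+$ and $h_-=Th_-$. Thus $\sech(\pi K/2)h_\pm(K)$ are the Fourier transforms of $H^2$ functions in the kernels of
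\[
L_+:=-\partial_X^2+1-6A^2,\qquad L_-:=-\partial_X^2+1-2A^2 .
\]
These kernels are spanned by $A'$ and $A$, respectively. Hence the limit is $\alpha_1K\bp+\alpha_2\bq$. But $\eta(h)\to0$ forces $\alpha_1=\alpha_2=0$, a contradiction.
\end{proof}

\subsection{Component $f$}
On the plane $\sum k_j=k$ we have
\[
N[F]=N(\bp)+kN(\bp,\bp,\bp_1)+O((|k|+d)^2),
\]
and the first two terms are constant there. By \eqref{P}, \eqref{limit} and $G_\eps=G_0+O(\eps^2)$, the residual of $F$ in \eqref{trunc} is $O(\eps(\eps+|k|))$. Its $\|\cdot\|_*$-norm is therefore $O(\eps^{1/2})$.

For $\eps>0$ the operator $\cA_F$ is compact and preserves symmetric functions, on which $\eta$ vanishes. By Lemma \ref{Llin}, $1-\cA_F$ has a uniformly bounded inverse on them. The quadratic and cubic terms are uniformly bounded multilinear maps for $\|\cdot\|_*$, because $\E_k^\eps(\eps+|k_1|)^{3/2}\le C(\eps+|k|)^{3/2}$. The contraction principle gives a symmetric solution $f$ of \eqref{trunc}, with $\PT$-symmetric values, such that
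\begin{equation}\label{fF}
\|f-F\|_*\le C\eps^{1/2}.
\end{equation}
In particular, Lemma \ref{Llin} applies to $f$.

\subsection{Components $h_1$ and $h_2$}
The truncated problem retains both invariances. Indeed, $k=k_1+k_2+k_3$ and the gauge invariance of $N$ show that the independent functions $kf$ and $Jf$ lie in $\ker(1-\cA_f)$.

Write $\cA_f=-\mathcal R\mathcal D$ with $\mathcal R=(\LL(k)-\omega)^{-1}$. With respect to the bilinear form $\int_\I m(k)^2\av{h(-k)\cdot g(k)}\dd k$ we have $\mathcal R^T=\mathcal R$ and $\cA_f^\dagger=-\mathcal R\mathcal D^T$. For fixed $\eps$ these products are compact on $L^2(\I\times(0,2\pi))$, and their fixed points lie in $C(\I,Y)$. By the Fredholm alternative, $1+\mathcal D^T\mathcal R$ has a kernel of dimension at least two. Applying $\mathcal R$, we see that the same holds for $1-\cA_f^\dagger$.

By Lemma \ref{Llin}, $\eta$ is injective on $\ker(1-\cA_f^\dagger)$. So it maps this kernel onto the range of $\Pi$, and all elements of the kernel are antisymmetric. Choose $h_1,h_2$ in the kernel with $\eta(h_1)=\eta(H)$ and $\eta(h_2)=\eta(\bq)$.

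We have
\[
D(F(k_2),F(k_3))^TH(k_1)=k_1D(\bp,\bp)^T\bp+O((|k|+d)^2),
\]
and both expectations of $k_1$ equal $k/3$. Thus \eqref{P}, \eqref{limit} and \eqref{fF} give $\|H-\cA_f^\dagger H\|_*\le C\eps^{1/2}$. Also $\bq-\cA_f^\dagger\bq=O(\eps+|k|)$ by \eqref{B}. Lemma \ref{Llin} now yields
\begin{equation}\label{hH}
\|h_1-H\|_*\le C\eps^{1/2},\qquad \|h_2-\bq\|_*\le C\eps^{-1/2}.
\end{equation}

We return to the variable $x$. Put $X:=\eps(x-s)$ and
\begin{gather*}
e_1:=A'(X)\bp,\qquad e_2:=A(X)\bq,\\
\bU_s:=[f]_s,\qquad \chi_1:=\ri[h_1]_s,\qquad \chi_2:=[h_2]_s .
\end{gather*}
By \eqref{size}, \eqref{fF} and \eqref{hH}, in the norm $\|\cdot\|_\eps$ and uniformly for $|\im s|<1$,
\begin{equation}\label{approx}
\begin{aligned}
\bU_s&=\eps A(X)\bp+O(\eps^2),&\qquad \partial_s\bU_s&=-\eps^2e_1+O(\eps^3),\\
\chi_1&=\eps^2e_1+O(\eps^3),& \chi_2&=\eps e_2+O(\eps^2).
\end{aligned}
\end{equation}
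The residual of $\bU_s$ in \eqref{sys} is
\[
\br_s=\big[\tfrac12(k^2+\eps^2)\mathbf 1_{|k|>2/3}\,\E_k^\eps N[f]\big]_s .
\]
Likewise, $S(\bU_s)^T\chi_j$ contains only wavenumbers with $2/3<|k|\le2$. Consequently
\begin{equation}\label{res}
\|\br_s\|_\eps+\|S(\bU_s)^T\chi_j\|_\eps\le Ce^{-\pi/(3\eps)}.
\end{equation}
The square of this bound is exponentially smaller than $e^{-\pi/(2\eps)}$. This is the reason for the choice of $\I$.

\subsection{Component $\phi$}
For $c\in\C^2$ write $ec:=c_1e_1+c_2e_2$. Define $\ell=(\ell_1,\ell_2)$ by
\[
\ell_j\phi:=\frac{\eps}{2\av{p^2}n_j}\int_\R e_j\cdot\phi\dd x,\qquad n_1:=\|A'\|_{L^2}^2=\tfrac23,\quad n_2:=\|A\|_{L^2}^2=2 .
\]
For real $s$ we pass between functions of $X$ and functions of $x$ by the maps
\[
\iota(\Phi_+,\Phi_-):=\Phi_+(X)\bp+\Phi_-(X)\bq,\qquad \iota'\phi:=\frac{(\bp\cdot\phi,\ \bq\cdot\phi)}{2\av{p^2}} .
\]
Let $P_0$ be the orthogonal projection onto the kernel of $\diag(L_+,L_-)$. Then the operator $\tilde S_0:=\beta\diag(L_+,L_-)+P_0$ is invertible.

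\begin{lemma}\label{Lphys}
Let $s\in\R$ and $\|\bu-\eps A(X)\bp\|_{L^\infty}\le C\eps^2$. For small $\eps$, the operator $\tilde S:=\eps^{-2}S(\bu)+e\ell$ is invertible, and
\[
\tilde S^{-1}=\iota\,\tilde S_0^{-1}\iota'+O(\eps)
\]
in the operator norms of $L^2$ and of $\|\cdot\|_\eps$. Moreover, $\iota'\iota=1+O(\eps)$ as a map $H^1\to H^{-1}$.
\end{lemma}

\begin{proof}
By \eqref{Green},
\[
\mathcal G:=\eps^2(\LL-\omega)^{-1}=\iota\cK\iota'+O(\eps),\qquad \cK:=\beta^{-1}(1-\partial_X^2)^{-1}.
\]
If $b$ is bounded and periodic, an integration by parts shows that multiplication by $b(s+X/\eps)-\av b$ is $O(\eps)$ from $H^1$ to $H^{-1}$. This proves the claim about $\iota'\iota$. For the bounded operator $Z:=\eps^{-2}D(\bu,\bu)+e\ell$ it gives, in the same sense,
\[
\iota'Z\iota=-\beta\diag(6,2)A^2+P_0+O(\eps).
\]
Hence $1+\cK\iota'Z\iota=\cK\tilde S_0+O(\eps)$ is uniformly invertible on $H^1$. It follows that $1+\iota\cK\iota'Z$ is uniformly invertible in both norms, and that
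\[
(1+\iota\cK\iota'Z)^{-1}\iota=\iota(1+\cK\iota'Z\iota)^{-1}.
\]
It remains to use $\tilde S^{-1}=(1+\mathcal GZ)^{-1}\mathcal G$.
\end{proof}

We now solve
\begin{equation}\label{LS}
(\LL-\omega)\bu+N(\bu)=\eps^2ec,\qquad \bu=\bU_s+\phi,\qquad \ell\phi=0
\end{equation}
for $(\phi,c)$. With $\tilde S$ taken at $\bU_s$, the equation reads
\[
\tilde S\phi=ec-\eps^{-2}\big(\br_s+3N(\bU_s,\phi,\phi)+N(\phi)\big).
\]
Since $\ell\tilde S^{-1}e=1+O(\eps)$, the constraint determines $c$. We obtain a contraction in a ball $\|\phi\|_\eps\le\delta_1\eps$, with $\delta_1>0$ independent of $\eps$. Replacing $\re s$ by $s$ changes $\tilde S$, $e$ and $\ell$ by $O(\eps)$, so the argument applies for $|\im s|<1$. The solution $\bu(s)$, $c(s)$ is analytic in this strip, and
\begin{equation}\label{phi}
\|\phi\|_\eps\le C\eps^{-2}e^{-\pi/(3\eps)}.
\end{equation}

By uniqueness, $\bu(s)$ has the form $(u,\bar u)$ for real $s$, and
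\[
R\bu(s)=\bu(-s),\qquad \bu(s+2\pi)(x+2\pi)=\rho\,\bu(s)(x).
\]
For the same reason, $c$ is odd and $2\pi$-periodic. Thus $c(0)=c(\pi)=0$, which gives the bound states $u_0$ and $u_\pi$. The function $|u_s|$ is even about $x=s$. A nonzero $L^2$ function cannot have two centers of symmetry, so the two states are not related by a phase factor and a shift in $2\pi\Z$.

\subsection{The bifurcation equation}
Pair \eqref{LS} with $\chi_j$ and move $S(\bU_s)$ onto $\chi_j$. By \eqref{res} and \eqref{phi},
\begin{equation}\label{pair}
\eps^2\int\chi_j\cdot ec\dd x=M_j(s)+O(\eps^{-C}e^{-2\pi/(3\eps)}),\qquad M_j(s):=\int\chi_j\cdot\br_s\dd x .
\end{equation}
Expanding the periodic factors in Fourier series gives
\[
\int[h]_s\cdot[g]_s\dd x=2\pi\sum_{n\in\Z}e^{-\ri ns}\int m(n-k)m(k)\av{e^{\ri nx}h(n-k)\cdot g(k)}\dd k .
\]
In $M_j$ only $|n|\le2$ occurs. The term $n=0$ vanishes because the supports are disjoint. The terms $n=\pm2$ are $O(\eps^{-1/2}e^{-\pi/\eps})$. The coefficients with $n=\pm1$ are opposite, because $M_j$ is odd by the antisymmetry of $h_j$. For $n=1$ the integration is over $k>2/3$, and
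\[
e^{\pi/(2\eps)}m(1-k)m(k)=\mathbf 1_{k<1}+O(\eps)\qquad\text{in }L^1(2/3,\infty).
\]
Using \eqref{P}, \eqref{fF} and \eqref{hH}, we conclude that
\[
M_1=e^{-\pi/(2\eps)}\big(4\pi\vartheta\sin s+O(\eps^{1/2})\big),\qquad M_2=O(\eps^{-1/2}e^{-\pi/(2\eps)}).
\]
By \eqref{approx}, the left sides of \eqref{pair} are $\frac43\av{p^2}\eps^3(c_1+O(\eps|c|))$ and $4\av{p^2}\eps^2(c_2+O(\eps|c|))$. Therefore
\begin{equation}\label{c}
c(s)=-\frac{3}{4\beta}\,\eps^{-3}e^{-\pi/(2\eps)}\left[(\Theta\sin s,\,0)+O(\eps^{1/2})\right],\qquad|\im s|<1.
\end{equation}
By Cauchy's estimates, \eqref{phi} and \eqref{c} may be differentiated for real $s$. If $\Theta\ne0$, the real zeros of $c$ are therefore exactly the points of $\pi\Z$.

Let $u$ be as in Theorem \ref{T1}(ii), with position $s_0$ and, after a rotation, with phase zero. Then $\phi_0:=(u,\bar u)-\bU_{s_0}$ satisfies $\|\phi_0\|_{L^\infty}\le C(\delta+\eps)\eps$. From \eqref{sys} and \eqref{Green},
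\[
\|\phi_0\|_{L^2}\le C\eps^{-2}\big(\|\br_{s_0}\|_{L^2}+\eps^{3/2}\|\phi_0\|_{L^\infty}+\|\phi_0\|_{L^\infty}^2\|\phi_0\|_{L^2}\big).
\]
So $\|\phi_0\|_\eps\le C(\delta+\eps)\eps$ for small $\delta$. Consider the map
\[
(\theta,\eps s)\mapsto\eps^{-1}\ell\big(e^{\ri\theta J}(u,\bar u)-\bU_s\big)\in\R\times\ri\R .
\]
It is $O(\delta+\eps)$ at $(0,\eps s_0)$. By \eqref{approx}, its derivative is close to $(\theta,t)\mapsto(t,\ri\theta)$ in a neighborhood of fixed size. Hence it has a zero at a distance $O(\delta+\eps)$. There $e^{\ri\theta J}(u,\bar u)$ solves \eqref{LS} with $c=0$ inside the ball of uniqueness. Thus it equals $\bu(s)$ with $s\in\pi\Z$, which proves (ii).

\subsection{The small eigenvalues}
Let $s\in\{0,\pi\}$, take $\tilde S$ at $\bu=\bu(s)$, and put $\Omega=\eps^2z$. By Lemma \ref{Lphys}, $\tilde S-zJ$ is uniformly invertible for $|z|\le2\delta$ if $\delta$ is small. By the Weinstein--Aronszajn formula \cite[IV.6]{Kato}, the spectrum of $\eps^{-2}\cH$ in this disc consists of the zeros of $\det W$, with multiplicities, where
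\[
W(z):=1-\ell(\tilde S-zJ)^{-1}e .
\]
The reflection $R$ about $x=s$ commutes with $\tilde S$, anticommutes with $J$, and multiplies $e_1$ and $e_2$ by the same sign. So $W$ is even, and we write $W(z)=W(0)+z^2W_2(z^2)$.

The identities $L_-(XA)=-2A'$ and $L_+(A+XA')=-2A$ give
\begin{equation}\label{masses}
\int A'L_-^{-1}A'\dd X=\tfrac12,\qquad\int AL_+^{-1}A\dd X=-\tfrac12 .
\end{equation}
Since $J$ interchanges $\bp$ and $\bq$, Lemma \ref{Lphys} yields
\[
W_2(z^2)=-\ell\tilde S^{-1}J\tilde S^{-1}J\tilde S^{-1}e+O(|z|^2)=\frac1{4\beta}\diag(-3,1)+O(\eps+|z|^2).
\]

Differentiating \eqref{LS} at a zero of $c$ gives $\eps^{-2}S\partial_s\bu=ec'$, and gauge invariance gives $SJ\bu=0$. These relations imply
\[
W(0)(c'+\ell\partial_s\bu)=c',\qquad W(0)\,\ell J\bu=0 .
\]
By \eqref{approx}, we have $c'+\ell\partial_s\bu=-\eps^2((1,0)+O(\eps))$ and $\ell J\bu=\eps((0,1)+O(\eps))$. Hence
\begin{equation}\label{W0}
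W(0)=-\eps^{-2}c'(s)\otimes\big((1,0)+O(\eps)\big).
\end{equation}
In particular $\det W(0)=0$, so that
\[
\det W(z)=z^2\det W_2\cdot\big(z^2+\operatorname{tr}(W_2^{-1}W(0))\big).
\]
By Rouch\'e's theorem, the last factor has exactly one zero in the variable $z^2$, and it satisfies
\[
z^2=-\tfrac43\beta\eps^{-2}\big(c_1'(s)+O(\eps|c'(s)|)\big).
\]
Together with \eqref{c}, this is \eqref{main}. The spectrum of $\cH$ is invariant under $\Omega\mapsto-\bar\Omega$, so $\Omega_s^2$ is real. Theorem \ref{T1} is proved.

\section{The Stokes constant revisited; proof of Theorem \ref{T2}}\label{S4}

\subsection{Positivity for the optical lattice}
For $\nu_\pm>0$ put $\tau:=\frac12\log(\nu_+/\nu_-)$. Then
\begin{equation}\label{shift}
V(x+\ri\tau)=-2\sqrt{\nu_+\nu_-}\cos x .
\end{equation}
So $\Delta$ is the discriminant of a real Mathieu operator. By continuity it is the free discriminant if $\nu_+\nu_-=0$. In either case the spectrum is real, its bottom $\omega_*$ is a simple edge with $\rho=1$ and $\beta>0$, and $\Delta\ge2$ on $(-\infty,\omega_*]$; see \cite{Eastham}.

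Let $Y_+\subset Y$ be the closed cone of functions whose Fourier coefficients are all nonnegative. Fix $k\in(0,2/3]$. For very negative $E$, the Neumann series shows that the Fourier matrix of $(\LL(k)-E)^{-1}$ has nonnegative entries and a positive diagonal. The half-line $(-\infty,\omega_*]$ lies in the resolvent set. The expansion
\[
(\LL(k)-E')^{-1}=\sum_{j\ge0}(E'-E)^j(\LL(k)-E)^{-j-1}
\]
therefore carries both properties up to $E=\omega_*$. Thus $-G_0(k)$ preserves $Y_+$ for $0\le k\le2/3$. The maps $-N$ and $-D^T$ also take arguments in $Y_+$ to $Y_+$.

In particular, $\Pi$ preserves $Y_+$, so we may assume that the Fourier coefficients $\hat p_n$ of $p$ are nonnegative. They satisfy $(n^2-\omega_*)\hat p_n=\nu_+\hat p_{n-1}+\nu_-\hat p_{n+1}$. If $\nu_\pm>0$, it follows that they are all positive. If $\nu_\mp=0$, then $p$ is a multiple of $\sum_{n\ge0}\nu_\pm^ne^{\pm\ri nx}/(n!)^2$. In all cases $\hat p_0>0$ and $\hat p_1+\hat p_{-1}>0$. Hence $\av{p^2}>0$ and $\Gamma<0$, so \ref{A2} holds.

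For $k\ge0$, the contractions in Lemma \ref{Llimit} preserve $Y_+$-valued functions. In \eqref{p1} we have $B\bp_1=3\alpha\bq$ with a real $\alpha$. Therefore
\[
e^{\alpha kJ}G_0(k)N(\bp)=\bp+k\bp_1+O(k^2)
\]
is a $Y_+$-valued starting point for the iteration defining $F$. Similarly, $k\bp$ is one for $H$. Hence $F(k),H(k)\in Y_+$ for $k\ge0$, and the integrand in \eqref{Theta} is nonpositive.

Both components of $F(k)$ have positive mean for $0\le k\le2/3$. Indeed, this holds at $k=0$, and a first zero would contradict \eqref{limit} and the positive diagonal of the resolvent. So both components of $-\E_k^0N[F]$ have positive mean for $2/3\le k\le1$. For $k<1$ close to $1$, one component of $H(1-k)=(1-k)(\bp+O(1-k))$ has a positive coefficient at $e^{-\ri x}$. The integrand is strictly negative for such $k$. Thus $\vartheta<0$ and $\Theta>0$, which proves (i).

\subsection{Generic coefficients}
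The construction in Lemma \ref{Llimit} uses only the analyticity of $G_0$, its reflection symmetry and \eqref{B}. It therefore defines $\vartheta$ for arbitrary complex $V,\sigma$ at a simple zero of $\Delta-2\rho$ with $\Gamma:=\av{\sigma p^3p^\flat}/\av{p^2}\ne0$. The potential may also contain point masses. As fixed points of uniform contractions, $F$ and $H$ depend analytically on the data. They are also continuous when a point mass is replaced by a narrow bump, because the Green's kernels converge uniformly.

Thus $\Theta$ is real-analytic on the convex set of bounded $\PT$-symmetric pairs for which $V$ is $L^1$-close, and $\sigma$ is $L^\infty$-close, to the given pair. It suffices to find one point of this set with $\vartheta\ne0$, and small real point masses at $0$ and $\pi$ may be used for this purpose. The same reduction applies in the real even class.

Consider $V+g\delta_\pi+\mu\delta_0$, extended periodically. Let $T(x,x')$ be the transfer matrix of $V+\mu\delta_0$ on $[-\pi,\pi]$ at the energy $\omega_*$. Put $T:=T(\pi,-\pi)$ and $Z_g:=\left(\begin{smallmatrix}1&0\\g&1\end{smallmatrix}\right)$. The discriminant at $\omega_*$ is
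\[
\operatorname{tr}(Z_gT)=\operatorname{tr}T+gT_{12}=2\rho+t\mu+g(t_0+t_1\mu),
\]
with real $t,t_0,t_1$. We choose a function $\mu(g)$ which keeps it equal to $2\rho$.
\begin{itemize}
\item If $t_0=0$, take $\mu=0$.
\item If $t=0$, translate the coefficients by $\pi$ to reach the previous case. By Theorem \ref{T1}, such a translation does not affect whether $\Theta$ vanishes.
\item If $tt_0\ne0$, take $\mu(g)=-gt_0/(t+gt_1)$. Here $t_1=|T_{12}(\pi,0)|^2$ by $\PT$-symmetry. It is nonzero, since otherwise a solution vanishing at $0$ would vanish at $\pm\pi$, which gives $t_0=0$.
\end{itemize}
In each case $\mu$ is a real rational function, $\mu(0)=0$, and $\mu(\infty)$ is finite with $T_{12}=0$. So at $\mu=\mu(\infty)$ there is a $\PT$-symmetric solution $w\not\equiv0$ on $[-\pi,\pi]$ with $w(\pm\pi)=0$. After an arbitrarily small $\PT$-symmetric change of $\sigma$, we have $\av{\sigma w^3w^\flat}\ne0$. In the real case $w^3w^\flat=\pm|w|^4$, and no change is needed if $\sigma$ has one sign.

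Along this curve, $\Delta'(\omega_*)$ and an unnormalized eigenfunction depend rationally on $g$. The conditions for defining $\vartheta$ hold at $g=0$, and so they fail for only finitely many complex $g$. Hence $\vartheta$ continues analytically along a path from $g=0$ to infinity. It suffices to show that $\vartheta\ne0$ for large $g$, since then $\vartheta\neq0$ for some arbitrarily small real $g$.

Let $\xi=\rho e^{2\pi\ri k}$. The solution of $(L-\omega_*)y=b$ with $y(x+2\pi)=\xi y(x)$ has the Cauchy data
\[
-\frac{\xi Z_g-T^{-1}}{(\xi-\rho)^2}\int_{-\pi}^\pi T(\pi,x')\begin{pmatrix}0\\b(x')\end{pmatrix}\dd x'
\]
at $x=-\pi+0$. Consequently $g^{-1}G_0(k)$ converges as $g\to\infty$, in operator norm and locally uniformly for complex $|k|<1$. The limit $G^\infty(k)$ has the kernel
\[
\alpha\Big(\frac{\pi k}{\sin\pi k}\Big)^2e^{-\ri k(x-x')}\diag\big(w(x)w(x'),\,w^\flat(x)w^\flat(x')\big),\qquad x,x'\in(-\pi,\pi),
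\]
with a constant $\alpha\ne0$. By \eqref{B}, $g^{1/2}\bp$ converges, up to sign, to a nonzero multiple $\bw$ of $(w,w^\flat)$, and \eqref{B} holds for $(G^\infty,\bw)$. So $g^{1/2}F$ and $g^{1/2}H$ converge to the solutions of \eqref{limit} for these data. Substitution shows that the limits are
\[
F^\infty=y(k)e^{-\ri kx}\bw,\qquad H^\infty=kF^\infty,
\]
where
\[
y(k)=\Big(\frac{\pi k}{\sin\pi k}\Big)^2\E_k^0[y(k_1)y(k_2)y(k_3)],\qquad y(k)=1+O(k^2).
\]
The function $y$ is real and has no first zero, so it is positive on $\I$. Therefore
\[
g^2\vartheta\to\frac12\av{\bw\cdot N(\bw)}\int_{2/3}^1k^2(1-k)\,y(1-k)\,\E_k^0[y(k_1)y(k_2)y(k_3)]\dd k\neq0 .
\]
This proves (ii).

\section{Spectral estimates; proof of Theorem \ref{T3}}\label{S5}

\subsection{Orbital instability}
Since $V,\sigma\in H^1_{\rm loc}$, the time-one map of \eqref{GP} is defined and smooth near the circle $\{e^{\ri\theta}u_s\}$ in $H^1(\R)$. It commutes with phase rotations, so it induces a smooth map on a local section transversal to the circle. If $\Theta\cos s<0$, then by \eqref{main} the derivative of this map at its fixed point has the eigenvalue $e^{|\Omega_s|}>1$. A fixed point of a $C^2$ map in a Banach space is unstable if the derivative has spectral radius greater than one \cite[Theorem 5.1.5]{Henry}. This proves (i). With Theorem \ref{T2}(i), it also proves the assertion about $u_\pi$ in (iii).

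\subsection{Real coefficients}
In case (ii), $\beta>0$, the functions $p$ and $u_s$ are real, and $S$ and $\tilde S$ are self-adjoint. By \cite{GSS}, orbital stability follows from three properties: $S$ has exactly one negative eigenvalue, its kernel is spanned by $J\bu$, and $\int\bu\cdot S^{-1}\bu\dd x<0$. The essential spectrum of $S$ is positive because $\omega<\omega_*$.

The nonzero spectrum of $\iota\tilde S_0^{-1}\iota'$ equals that of $\tilde S_0^{-1}\iota'\iota=\tilde S_0^{-1}+O(\eps)$ on $H^1$. Since $\tilde S\ge-C$, Lemma \ref{Lphys} shows that $\tilde S$, like $\tilde S_0$, has exactly one negative eigenvalue. The two Schur complements of $\left(\begin{smallmatrix}\tilde S&e\\ \ell&1\end{smallmatrix}\right)$ are $\eps^{-2}S$ and $W(0)$. The matrix $W(0)$ is diagonal, by the symmetry interchanging $u$ and $v$. By \eqref{c} and \eqref{W0}, its first entry is positive and its second is zero. Comparing inertias gives the first two properties.

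The functional $\ell$ vanishes on functions that are even under the reflection $R$ about $x=s$. So the integral equals $\eps^{-2}\int\bu\cdot\tilde S^{-1}\bu\dd x$. It is negative by Lemma \ref{Lphys} and \eqref{masses}. This proves (ii).

\subsection{An identity for non-real eigenvalues}
It remains to prove that $u_0$ is spectrally stable in case (iii). The operator $\cH$ is a bounded perturbation of a self-adjoint operator. It is also a relatively compact perturbation of $J(\LL-\omega)$, whose spectrum is real. Hence its non-real spectrum consists of eigenvalues.

Suppose that non-real eigenvalues $\Omega$ exist along a sequence $\eps\to0$. We pass to subsequences without further comment. By the symmetry $R$ we may assume that $\re\Omega\ge0$. By Theorems \ref{T1} and \ref{T2}, we have $|\Omega|\ge\delta\eps^2$.

By \eqref{Green}, $|u_0(x)|\le C\eps^{-1}\int e^{-\eps|x-x'|}|u_0(x')|^3\dd x'$, and $|u_0|/\eps$ is small where $\eps|x|$ is large. Using the weights $\min\{e^{\eps|x|/2},r\}$ and letting $r\to\infty$, we get $|u_0|\le C\eps e^{-\eps|x|/2}$. The differential equation gives the same bound for $u_0'$, as well as $u_0'=\eps A(\eps x)p'+O(\eps^2)$.

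System \eqref{sys} has entire coefficients. By Gronwall's inequality on vertical segments, $\bu$ extends analytically to $|\im x|\le|\tau|$, and
\[
\bu(x+\ri\tau)=\eps A(\eps x)\bp(x+\ri\tau)+O(\eps^2),\qquad|\bu(x+\ri\tau)|\le C\eps e^{-\eps|x|/2}.
\]
In the same way, the eigenfunction extends to a square integrable solution $(a,b)$ on the line $\R+\ri\tau$. As a function of $x\in\R$ it satisfies
\begin{equation}\label{ab}
\begin{aligned}
(L_0-E)a&=-Q_{11}a-Q_{12}b,\qquad E:=\omega+\Omega,\\
(L_1-\omega+\Omega)b&=-Q_{21}a-Q_{22}b .
\end{aligned}
\end{equation}
Here $L_0$ is the Mathieu operator with the real even potential \eqref{shift}, and $L_1$ is a $\PT$-symmetric operator with the same discriminant. The matrix $Q=D(\bu,\bu)(\cdot+\ri\tau)$ is $\PT$-symmetric, and $|Q|\le C\eps^2e^{-\eps|x|}$.

By the Fredholm alternative, \eqref{ab} with $Q^T$ in place of $Q$ has a nonzero solution $(a^*,b^*)\in L^2$. On the other hand, $(\overline{a(-x)},\overline{b(-x)})$ solves \eqref{ab} with $\bar\Omega$ in place of $\Omega$. Since $\bar\Omega\ne\Omega$, it follows that
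\begin{equation}\label{star}
\int_\R\Big(a^*(x)\overline{a(-x)}-b^*(x)\overline{b(-x)}\Big)\dd x=0 .
\end{equation}
We will contradict \eqref{star} by showing that $a$ and $a^*$ are both almost even or both almost odd.

Normalize $\sup(|a|+|b|)=1$. We use the same normalization for $(a^*,b^*)$, to which all estimates below also apply.

On $L^2$ and on $L^\infty$ we have $\|(L_1-\omega+\Omega)^{-1}\|\le C/(\eps^2+|\Omega|)$. This follows from \eqref{Green} for small $\Omega$, from the Neumann series for large $\Omega$, and by compactness in between. Hence
\begin{equation}\label{b}
\|b\|_\eps\le\frac{C\eps^2}{\eps^2+|\Omega|}.
\end{equation}
The same resolvent bound shows that either $|\Omega|\le C\eps^2$ or $\|b\|_{L^2}\le\|a\|_{L^2}$. Since $L_0$ is self-adjoint, both alternatives give $\dist(E,\spec L_0)\le C\eps^2$.

\subsection{Floquet estimates}
Let $n:=1+|E|^{1/2}$. Let $\psi$ be the solution of $L_0\psi=E\psi$ with
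\[
\psi(x+2\pi)=e^{\ri\theta}\psi(x),\qquad \gamma:=\frac{\im\theta}{2\pi}>0,\qquad|\psi(0)|+\frac{|\psi'(0)|}{n}\asymp1 .
\]
In the variables $(y,y'/n)$, the transfer matrices over at most one period are uniformly bounded. The monodromy matrix $M$ equals a rotation up to $O(1/n)$, and $|\Delta'|\le C/n$ near $E$. These are the standard high-energy estimates \cite[Chapter 4]{Eastham}. They give
\[
|\psi(x)|\le Ce^{-\gamma x}\quad(x\ge0),\qquad\int_0^\infty|\psi|^2\dd x\ge\frac1{C\gamma},
\]
and $\dist(\cos\theta,[-1,1])\le C\eps^2/n$. By Koebe's one-quarter theorem, this distance is at least $\frac14\im\theta\,|\sin\theta|$. Hence
\begin{equation}\label{gamma}
\gamma^2\le\gamma|\sin\theta|\le C\eps^2/n .
\end{equation}

Since $M$ is a rotation up to $O(1/n)$ and $\det(M-\cos\theta)=\sin^2\theta$, we have $\|M-\cos\theta\|\le C(|\sin\theta|+1/n)$. The identity
\[
M^j=\cos j\theta+\frac{\sin j\theta}{\sin\theta}(M-\cos\theta)
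\]
then bounds the transfer matrix over a distance $r$ by $Ce^{\gamma r}(1+n^{-1}\min\{r,|\sin\theta|^{-1}\})$.

Suppose that $\gamma/\eps\to0$. Then we can apply variation of constants to the first equation in \eqref{ab}, starting from $\pm\infty$. As $L_0$ is even, there are $d_\pm\in\C$ such that for $x\ge0$,
\begin{equation}\label{tails}
a(\pm x)=d_\pm\psi(x)+O(r_\eps e^{-\eps x}),\qquad r_\eps:=\frac\eps n+\frac1{n^2}\min\Big\{1,\frac{\eps}{|\sin\theta|}\Big\}.
\end{equation}
The same holds for the derivatives divided by $n$. Since $|a|+|a'|/n\le C$, the numbers $d_\pm$ are bounded. Let $d_\pm^*$ be the corresponding numbers for $a^*$. By \eqref{b} and \eqref{tails}, the left side of \eqref{star} equals
\[
\big(d_+^*\overline{d_-}+d_-^*\overline{d_+}\big)\int_0^\infty|\psi|^2\dd x+O(1/\eps),
\]
and the integral is much larger than $1/\eps$. So, when $\gamma/\eps\to0$, we reach a contradiction as soon as
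\begin{equation}\label{parity}
\lim d_-=\varsigma\lim d_+\neq0,\qquad\lim d_-^*=\varsigma\lim d_+^*\ne0
\end{equation}
with a common sign $\varsigma\in\{1,-1\}$.

\subsection{High energies and energies away from the edges}
Suppose that $n\to\infty$ or $|\sin\theta|/\eps\to\infty$. Then $\gamma/\eps\to0$ by \eqref{gamma}, and $r_\eps\to0$. Moreover $|\Omega|/\eps^2\to\infty$, so $\sup|a|\to1$ by \eqref{b}. By \eqref{tails}, $d_+$ and $d_-$ do not both tend to zero. Continuity of $a$ and $a'$ at the origin gives
\[
(d_+-d_-)\psi(0)\to0,\qquad(d_++d_-)\psi'(0)/n\to0 .
\]
One of $\psi(0)$ and $\psi'(0)/n$ stays away from zero. This gives \eqref{parity}, with a sign determined by $\psi$ alone, and hence a contradiction.

\subsection{Energies near an edge}
In the remaining case, $n$ is bounded and $\sin\theta=O(\eps)$. All gaps of the Mathieu operator are open by Ince's theorem \cite{MW}. So $E=E_*+O(\eps^2)$ for a simple edge $E_*$ of $L_0$. Its eigenfunction $p_*$ is real, and it is even or odd. We may take
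\[
\psi=e^{-\kappa x}(p_*+O(\eps)),\qquad \kappa/\eps\to\zeta,\qquad \re\zeta\ge0 .
\]
Apply \eqref{Green} at the edge $E_*$, with decay rate $\eps$, to the first equation in \eqref{ab}. It shows that
\[
a(x)=\Phi_\eps(\eps x)p_*(x)+O(\eps),
\]
where $\Phi_\eps$ is uniformly bounded and uniformly Lipschitz. Hence $\Phi_\eps\to\Phi$ locally uniformly, and $\Phi$ solves the equation obtained by averaging the periodic coefficients.

If $E_*\ne\omega_*$, then $\|b\|_\eps\to0$ by \eqref{b}. If $E_*=\omega_*$, we take $p_*=p(\cdot+\ri\tau)$ and obtain in the same way a limiting envelope $\Psi$ of $b$ relative to $p^\flat(\cdot+\ri\tau)$. In this case \eqref{Green} also gives $|b|\le Ce^{-\eps|x|/C}$.

The behavior of $\Phi$ at infinity is as follows. If $\re\zeta>0$, then \eqref{Green} gives $|a|\le Ce^{-\eps|x|/C}$, so $\Phi$ decays. If $\re\zeta=0$, then \eqref{tails} gives
\[
\Phi(\pm X)=d_\pm'e^{-\zeta X}+O(e^{-X}),\qquad X\ge0 .
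\]
Here $d_+'=\lim d_+$, and $d_-'$ is $\lim d_-$ times the parity of $p_*$. In both cases we call this behavior \emph{admissible}. The same uniform bounds and the normalization show that the limiting envelopes do not all vanish.

Let first $E_*\neq\omega_*$. The averaged equation is
\[
-\Phi''+\zeta^2\Phi+\alpha A^2\Phi=0,
\]
with the same constant $\alpha$ for $a$ and $a^*$. Its solutions that are admissible at $+\infty$ form a line, and the equation is even. So $\Phi$ is even or odd, and $\Phi^*$ is a nonzero multiple of $\Phi$. If $\re\zeta=0$, this gives \eqref{parity}. If $\re\zeta>0$, then $\eps$ times the left side of \eqref{star} converges to a nonzero multiple of $\av{p_*^2}\int|\Phi|^2\dd X$. Both outcomes contradict \eqref{star}.

Finally let $E_*=\omega_*$. Then $\Omega/\eps^2\to\beta(1-\zeta^2)$, which is nonzero and has nonnegative real part. Hence $\zeta_1:=\sqrt{2-\zeta^2}$ satisfies $\re\zeta_1\ge\max\{1,\re\zeta\}$, and $\zeta,\zeta_1\neq1$. Means over a period are unchanged by the complex shift. So for both $Q$ and $Q^T$ the averaged system is
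\[
(-\partial_X^2+\zeta^2-4A^2)\Phi=2A^2\Psi,\qquad(-\partial_X^2+\zeta_1^2-4A^2)\Psi=2A^2\Phi .
\]
The solutions with $\Phi$ admissible and $\Psi$ decaying at $+\infty$ form a two-dimensional space. It is given by Kaup's formulas \cite{Kaup}, which can be checked by substitution:
\[
\begin{pmatrix}\Phi\\ \Psi\end{pmatrix}
=\alpha_1e^{-\zeta X}\begin{pmatrix}(\zeta+\tanh X)^2\\-A^2\end{pmatrix}
+\alpha_2e^{-\zeta_1X}\begin{pmatrix}-A^2\\(\zeta_1+\tanh X)^2\end{pmatrix}.
\]
Boundedness of $\Psi$ at $-\infty$ forces $\alpha_2=0$. Admissibility of $\Phi$ at $-\infty$ then forces $\zeta=0$. Thus $\Phi$ and $\Phi^*$ are nonzero multiples of the even function $\tanh^2X$, and \eqref{parity} holds once more.

Every case leads to a contradiction. Therefore $\spec\cH(u_0)\subset\R$ for small $\eps$, and Theorem \ref{T3} is proved.

\end{document}
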